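\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\Pf}{\mathcal P}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lFin}{\mathrm{lFin}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sh}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}

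\title[Addition Theorem without amenability]{The Addition Theorem for algebraic entropies without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Addition Theorem for the algebraic entropy $\ent_L$ induced by a length function $L$ is proved for actions of arbitrary cancellative monoids, hence of arbitrary groups, on locally $L$-finite modules. The same argument gives the Addition Theorem for Peters' entropy of such actions on arbitrary Abelian groups. Examples show that, for $\ent_L$, neither cancellation law nor local finiteness can be dropped. A Uniqueness Theorem over arbitrary rings is deduced.
\end{abstract}

\maketitle

\section{Introduction}

The Addition Theorem (AT) is the result that turns an algebraic entropy into a length function. Let $L$ be a length function on the modules over a ring $R$, and let a monoid $S$ act by endomorphisms on an $R$-module $M$. The algebraic $L$-entropy of the action is
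\begin{equation}\label{def_ent}
\ent_L(M)=\sup_F\,\inf_\Phi\,\frac{1}{|\Phi|}\,L\Big(\sum_{s\in\Phi}sF\Big)\,,
\end{equation}
where $F$ ranges over the submodules of finite $L$-length and $\Phi$ over the non-empty finite subsets of $S$. AT asserts that, for an invariant submodule $N$,
$$\ent_L(M)=\ent_L(N)+\ent_L(M/N)\,.$$
When $S$ is cancellative and right amenable, \eqref{def_ent} is the usual entropy defined by a limit along F\o lner sets (Proposition \ref{folner}). In general it is the algebraic version of the \emph{naive} entropy of Bowen \cite{Bo}; for the rank of Abelian groups and $S$ a group it is the naive mean rank of Liang and Yan \cite{LY}.

For locally $L$-finite modules, AT was proved for $S=\N$ and $L$ discrete in \cite{SVV}, and for $S=\N^k$ and arbitrary $L$ by Salce and Virili \cite{SV}. It was then obtained for amenable groups (see \cite{Vi,LL}), for twisted actions of $\N$ in locally coherent categories \cite{Br}, and for cancellative right amenable monoids acting on torsion Abelian groups \cite{DFG}. For Peters' entropy $h_\alg$ of actions on arbitrary Abelian groups, AT follows by duality from a theorem of Li \cite{Li} when $S$ is a countable amenable group, and it was extended to cancellative right amenable monoids in \cite{DGV}. Recently Bai and Liang \cite{BL} gave a common proof for $\ent_L$ and $h_\alg$ over amenable groups. All these theorems assume amenability. For sofic groups there is a different invariant, the sofic mean length, which is not additive in general and satisfies a relative form of AT \cite{LL}.

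Our aim is to show that amenability plays no role: \emph{for every ring $R$, every length function $L$ and every cancellative monoid $S$, the entropy $\ent_L$ is a length function on the locally $L$-finite modules with an action of $S$} (Theorem \ref{AT}). Likewise, $h_\alg$ satisfies AT for every cancellative monoid acting on any Abelian group (Theorem \ref{AT_Peters}). If $S$ is not right amenable, $\ent_L$ takes only the values $0$ and $\infty$, and AT says that zero entropy is preserved by extensions. It comes from an inequality between the entropies of single submodules $F$, which are real numbers for every $S$.

Without F\o lner sets, one has to produce a single set $\Phi$ that is nearly optimal both for $N$ and for $M/N$. We take a product $C\Phi$ of a set that is good for $N$ and a set that is good for $M/N$. The overlaps between the translates $c\Phi$ are controlled by choosing $\Phi$ minimal (Lemma \ref{petridis}), an idea taken from Petridis' proof of Pl\"unnecke's inequalities \cite{Pe}. No tilings and no localization are needed for AT, and the argument works in any commutative monoid with a submodular norm (Theorem \ref{AT_abstract}).

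We also examine the hypotheses that remain. AT fails for a commutative monoid, and for monoids satisfying either one of the two cancellation laws (Example \ref{ex_canc}). Without local finiteness it is known to fail for $\ent_L$ \cite{SV}; we show that it fails for the intrinsic entropy as well (Example \ref{ex_intrinsic}), although $\ent_L$ has a canonical additive extension to all modules (Proposition \ref{extension}). Moreover, no change of definition avoids the values $0$ and $\infty$ in the non-amenable case (Proposition \ref{bartholdi}, which adapts a theorem of Bartholdi \cite{Ba}).

As an application, we prove that $\ent_L$ is determined by its values on Bernoulli shifts, for all $R$ and $L$, when $S$ is right amenable with locally indicable group of fractions (Theorem \ref{UT}). For $S=\N$ this is in \cite{SV} over archimedean non-discrete valuation domains, and a note on uniqueness for $S=\N$ is announced in \cite{Br}.

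\subsection*{Notation}
$R$ is a unitary ring, $\Mod(R)$ is the category of right $R$-modules, and $\F(M)$ is the set of finitely generated $R$-submodules of $M$. Except in Example \ref{ex_canc}, $S$ is a \emph{cancellative} monoid: each of $st=st'$ and $ts=t's$ implies $t=t'$. We write $\Pf(S)$ for the set of its non-empty finite subsets. $S$ is \emph{right amenable} if it has a \emph{right F\o lner net}, that is, a net $(C_i)$ in $\Pf(S)$ with $|C_is\setminus C_i|/|C_i|\to0$ for all $s\in S$. An \emph{$S$-module} is a right $R$-module with a left action of $S$ by $R$-endomorphisms, and $SF=\sum_{s\in S}sF$. For $F\in\Mod(R)$ and $A\subseteq S$ we put $F[A]=\bigoplus_{s\in A}s\otimes F\leq\Z[S]\otimes F$. The $S$-module $B(F)=F[S]$ is the \emph{Bernoulli shift} on $F$.

\section{Length functions and submodular monoids}

This section isolates the two properties of length functions on which the proof of AT depends.

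\subsection{Length functions}
An isomorphism invariant $L:\Mod(R)\to\R_{\geq0}\cup\{\infty\}$ with $L(0)=0$ is a \emph{length function} \cite{NR,Va} if it is
\begin{enumerate}[\rm (1)]
\item \emph{additive}: $L(M)=L(N)+L(M/N)$ whenever $N\leq M$;
\item \emph{upper continuous}: $L(M)=\sup\{L(F):F\in\F(M)\}$.
\end{enumerate}
Length functions on a class of $S$-modules closed under $S$-submodules and quotients are defined in the same way, with $SF$ in place of $F$ in (2). They are continuous on directed unions.

From now on $L$ is a fixed length function on $\Mod(R)$. We denote by $\Fin(L)$ the class of modules of finite $L$-length, and by $\Fin_L(M)$ the set of submodules of $M$ that belong to it. $M$ is \emph{locally $L$-finite} if $\F(M)\subseteq\Fin_L(M)$. The class of locally $L$-finite $S$-modules is denoted by $\lFin_L[S]$; it is closed under $S$-submodules, quotients and direct sums.

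\subsection{Submodular monoids}
Normed monoids are a standard common setting for entropies (see \cite{DGV}); we use the following special kind. Let $\X$ be a commutative monoid with a function $\|\cdot\|:\X\to\R_{\geq0}$ such that $\|0\|=0$, and put $\|x\|_z=\|x+z\|-\|z\|$. We call $\X$ \emph{submodular} if
\begin{equation}\label{submod}
0\leq\|x\|_{y+z}\leq\|x\|_z\qquad\text{for all }x,y,z\in\X\,.
\end{equation}
In this case $\|x\|\leq\|x+y\|=\|y\|+\|x\|_y\leq\|x\|+\|y\|$. The definition also gives the chain rule
\begin{equation}\label{chain}
\|x+x'\|_z=\|x\|_z+\|x'\|_{x+z}\,.
\end{equation}
A homomorphism $f$ of submodular monoids is a \emph{contraction} if $\|fx\|_{fz}\leq\|x\|_z$ for all $x$ and $z$. For a submonoid $\Y\subseteq\X$ we let $\|x\|_\Y=\inf_{y\in\Y}\|x\|_y$.

\begin{lemma}\label{lattice}
For $M\in\Mod(R)$, the set $\Fin_L(M)$, with the sum of submodules and $\|F\|=L(F)$, is a submodular monoid. Homomorphisms of modules induce contractions and, for $N\leq M$,
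$$\|F\|_{\Fin_L(N)}=L((F+N)/N)\,.$$
\end{lemma}
\begin{proof}
By additivity, $\|F\|_E=L((F+E)/E)=L(F/(F\cap E))$. This is non-negative and non-increasing in $E$, and its minimum for $E\leq N$ is attained at $E=F\cap N$. A homomorphism $f$ induces an epimorphism $(F+E)/E\to(fF+fE)/fE$.
\end{proof}

\section{Algebraic entropies of actions of cancellative monoids}

Let $S$ act on the left, by contractions, on a submodular monoid $\X$. The \emph{$\Phi$-trajectory} of $x\in\X$ is $T_\Phi x=\sum_{s\in\Phi}sx$, with $T_\emptyset x=0$. For $x,y\in\X$ we define
$$h(x\,|\,y)=\inf_{\Phi\in\Pf(S)}\frac{\|T_\Phi x\|_y}{|\Phi|}\,,\qquad h(x)=h(x\,|\,0)\,,\qquad h(\X)=\sup_{x\in\X}h(x)\,.$$
If $M$ is an $S$-module and $\X=\Fin_L(M)$, we write $\ent_L(M,F)$ for $h(F)$. Then $h(\X)$ is the entropy $\ent_L(M)$ of \eqref{def_ent}.

The next lemma is the main step. The choice of $\Phi$ and the induction on $C$ follow Petridis \cite{Pe}.

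\begin{lemma}\label{petridis}
Let $x,y\in\X$ and $\alpha>h(x\,|\,y)$. There exists $\Phi\in\Pf(S)$ such that
$$\|T_{C\Phi}x\|\leq\|T_Cy\|+\alpha\,|C\Phi|\qquad\text{for all }C\in\Pf(S)\,.$$
\end{lemma}
\begin{proof}
Take $\Phi_0\in\Pf(S)$ with $\|T_{\Phi_0}x\|_y<\alpha|\Phi_0|$. Among the non-empty subsets of $\Phi_0$ choose $\Phi$ minimizing $\beta=\|T_\Phi x\|_y/|\Phi|$, so that $\beta<\alpha$. Every $\Psi\subseteq\Phi$ satisfies $\|T_\Psi x\|_y\geq\beta|\Psi|$. Hence, by \eqref{chain},
\begin{equation}\label{minimal}
\|T_{\Phi\setminus\Psi}x\|_{T_\Psi x+y}=\|T_\Phi x\|_y-\|T_\Psi x\|_y\leq\beta\,|\Phi\setminus\Psi|\,.
\end{equation}
It is enough to prove that $\|T_{C\Phi}x\|_{T_Cy}\leq\beta|C\Phi|$ for every finite $C\subseteq S$. We use induction on $|C|$, the case $C=\emptyset$ being trivial.

Write $C=C'\sqcup\{c\}$ and let $\Psi=\{s\in\Phi:cs\in C'\Phi\}$, so that $C\Phi=C'\Phi\sqcup c(\Phi\setminus\Psi)$. Since $s\mapsto cs$ is injective, we have
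$$|C\Phi|=|C'\Phi|+|\Phi\setminus\Psi|\,,\qquad T_{C\Phi}x=T_{C'\Phi}x+c\,T_{\Phi\setminus\Psi}x\,,$$
and $c\,T_\Psi x=T_{c\Psi}x$ is a summand of $T_{C'\Phi}x$. Also $T_Cy=T_{C'}y+cy$. Using \eqref{chain}, then \eqref{submod}, and then the inductive hypothesis and the fact that $c$ is a contraction, we get
\begin{align*}
\|T_{C\Phi}x\|_{T_Cy}&=\|T_{C'\Phi}x\|_{T_Cy}+\|c\,T_{\Phi\setminus\Psi}x\|_{T_{C'\Phi}x+T_Cy}\\
&\leq\|T_{C'\Phi}x\|_{T_{C'}y}+\|c\,T_{\Phi\setminus\Psi}x\|_{c(T_\Psi x+y)}\\
&\leq\beta\,|C'\Phi|+\|T_{\Phi\setminus\Psi}x\|_{T_\Psi x+y}\,.
\end{align*}
By \eqref{minimal}, the last line is at most $\beta|C\Phi|$.
\end{proof}

\begin{proposition}\label{key}
For all $x,y\in\X$ we have $h(x)\leq h(y)+h(x\,|\,y)$.
\end{proposition}
\begin{proof}
Let $\alpha$ and $\Phi$ be as in Lemma \ref{petridis}. By right cancellation $|C\Phi|\geq|C|$, so
$$h(x)\leq\frac{\|T_{C\Phi}x\|}{|C\Phi|}\leq\frac{\|T_Cy\|}{|C|}+\alpha\,.$$
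Now take the infimum over $C$ and $\alpha$.
\end{proof}

Lemma \ref{petridis} also shows that our definition agrees with the usual one. For amenable groups this is the well-known infimum rule (see \cite[Theorem 4.48]{KL}).

\begin{proposition}\label{folner}
If $(C_i)$ is a right F\o lner net of $S$, then $h(x)=\lim_i\|T_{C_i}x\|/|C_i|$ for all $x\in\X$.
\end{proposition}
\begin{proof}
Let $\alpha>h(x)$ and take $\Phi$ from Lemma \ref{petridis} with $y=0$. Then
$$h(x)\,|C_i|\leq\|T_{C_i}x\|\leq\|T_{C_i\cup C_i\Phi}x\|\leq\alpha\,|C_i\Phi|+|C_i\setminus C_i\Phi|\,\|x\|\,.$$
We have $|C_i\Phi|/|C_i|\to1$. Moreover, for any $s\in\Phi$,
$$|C_i\setminus C_i\Phi|\leq|C_i\setminus C_is|=|C_is\setminus C_i|=o(|C_i|)\,.$$
So the upper limit of $\|T_{C_i}x\|/|C_i|$ is at most $\alpha$.
\end{proof}

In particular, taking the cubes in $S=\N^k$, we recover the entropy of \cite{SV}.

\begin{proposition}\label{upper}
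For every $S$-module $M$,
$$\ent_L(M)=\sup\{\ent_L(M,F):F\in\F(M)\cap\Fin_L(M)\}\,.$$
Hence $\ent_L$ is upper continuous.
\end{proposition}
\begin{proof}
Let $F\in\Fin_L(M)$ and $E\in\F(F)$. The set $\Phi=\{1\}$ shows that $h(F\,|\,E)\leq L(F/E)$. By Proposition \ref{key}, $\ent_L(M,F)\leq\ent_L(M,E)+L(F/E)$, and $L(F/E)$ can be made arbitrarily small.
\end{proof}

If $S$ is not right amenable, there are $A\in\Pf(S)$ with $1\in A$ and $\kappa>1$ such that $|\Phi A|\geq\kappa|\Phi|$ for all $\Phi\in\Pf(S)$, since otherwise we would obtain a right F\o lner net. Then
\begin{equation}\label{expansion}
|\Phi A^k|\geq\kappa^k|\Phi|\qquad\text{for all }\Phi\in\Pf(S),\ k\geq1\,.
\end{equation}
Part (2) below is the dichotomy found by Bowen for naive entropy (see \cite{Bo,LY}).

\begin{proposition}\label{values}
Let $F\in\Fin(L)$.
\begin{enumerate}[\rm (1)]
\item If $S$ is right amenable, then $\ent_L(B(F))=L(F)$.
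\item If $S$ is not right amenable, then $\ent_L$ takes only the values $0$ and $\infty$, and $\ent_L(B(F))=\infty$ when $L(F)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every member of $\F(B(F))$ lies in $F[A]$ for some $A\in\Pf(S)$, and $L(T_\Phi F[A])=|\Phi A|\,L(F)$. With Proposition \ref{upper} this gives (1), and it shows that $\ent_L(B(F))\geq L(F)$ for every $S$. In case (2), let $M$ be an $S$-module and $E\in\Fin_L(M)$. Since $T_\Phi(T_{A^k}E)=T_{\Phi A^k}E$, \eqref{expansion} yields $\ent_L(M,T_{A^k}E)\geq\kappa^k\,\ent_L(M,E)$ for all $k$.
\end{proof}

\section{The Addition Theorem for $\ent_L$}

We first prove AT for submodular monoids, and then we read it in modules.

\subsection{Additivity in submodular monoids}
Let $S$ act by contractions on a submodular monoid $\X$, and let $\Y$ be an $S$-invariant submonoid. We set
$$h(x\,|\,\Y)=\inf_{y\in\Y}h(x\,|\,y)=\inf_{\Phi\in\Pf(S)}\frac{\|T_\Phi x\|_\Y}{|\Phi|}\,,\qquad h(\X\,|\,\Y)=\sup_{x\in\X}h(x\,|\,\Y)\,.$$

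\begin{theorem}\label{AT_abstract}
In this setting:
\begin{enumerate}[\rm (1)]
\item $h(x\,|\,\Y)\leq h(x)\leq h(\Y)+h(x\,|\,\Y)$ for all $x\in\X$;
\item $h(\X)=h(\Y)+h(\X\,|\,\Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first inequality in (1) holds because $0\in\Y$. The second follows from Proposition \ref{key} by taking the infimum over $y\in\Y$, and it gives the inequality $\leq$ in (2). Conversely, let $x\in\X$ and $y\in\Y$. As $T_\Phi y\in\Y$,
$$\|T_\Phi(x+y)\|=\|T_\Phi y\|+\|T_\Phi x\|_{T_\Phi y}\geq\|T_\Phi y\|+\|T_\Phi x\|_\Y$$
for all $\Phi\in\Pf(S)$. Thus $h(x+y)\geq h(y)+h(x\,|\,\Y)$, and we take the supremum over $x$ and $y$.
\end{proof}

\subsection{Additivity in $\lFin_L[S]$}

\begin{theorem}[Addition Theorem]\label{AT}
Let $S$ be a cancellative monoid, $M$ an $S$-module and $N$ an $S$-submodule. For $F\in\Fin_L(M)$ put $\bar F=(F+N)/N$. Then:
\begin{enumerate}[\rm (1)]
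\item $\ent_L(M/N,\bar F)\leq\ent_L(M,F)\leq\ent_L(N)+\ent_L(M/N,\bar F)$;
\item $\ent_L(M)\leq\ent_L(N)+\ent_L(M/N)$;
\item if $M$ is locally $L$-finite, then $\ent_L(M)=\ent_L(N)+\ent_L(M/N)$.
\end{enumerate}
In particular, $\ent_L$ is a length function on $\lFin_L[S]$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{AT_abstract} to $\X=\Fin_L(M)$ and $\Y=\Fin_L(N)$. By Lemma \ref{lattice}, $h(F\,|\,\Y)=\ent_L(M/N,\bar F)$, which gives (1) and (2). If $M$ is locally $L$-finite, every finitely generated submodule of $M/N$ equals $\bar F$ for some $F\in\X$. So $h(\X\,|\,\Y)=\ent_L(M/N)$ by Proposition \ref{upper}, and (3) follows. Upper continuity was proved in Proposition \ref{upper}.
\end{proof}

\begin{corollary}\label{pinsker}
Every $M\in\lFin_L[S]$ has a largest $S$-submodule $P$ of zero entropy. Every non-zero $S$-submodule of $M/P$ has positive entropy, and
$$\ent_L(M,F)=\ent_L(M/P,(F+P)/P)\qquad\text{for all }F\in\Fin_L(M)\,.$$
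\end{corollary}
\begin{proof}
By Theorem \ref{AT}, the modules of zero entropy in $\lFin_L[S]$ are closed under quotients, extensions and directed unions. This proves the first two assertions, and the third is Theorem \ref{AT}(1).
\end{proof}

\begin{remark}
(a) The proof also covers the crossed products of \cite{Vi}. Let $G$ be any group, and suppose that the length function on left $R$-modules is invariant under the automorphisms of $R$ defining $R*G$. For a left $R*G$-module $M$, the maps $F\mapsto\bar gF$ form an action of $G$ on $\Fin_L(M)$ that preserves sums and lengths, and the proof uses nothing else about the action.

(b) Let a group act on a probability space, preserving the measure. The finite measurable partitions, with the join and the Shannon entropy, form a submodular monoid. If $\Y$ consists of the partitions measurable with respect to a factor, Theorem \ref{AT_abstract}(2) is the Abramov--Rokhlin formula for naive entropy. Additivity of naive entropy under direct products is recorded in \cite[Section 2.7]{Bo}.
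\end{remark}

Left cancellation was used in Lemma \ref{petridis} and right cancellation in Proposition \ref{key}. Both are needed.

\begin{example}\label{ex_canc}
Let $R=\K$ be a field, $L=\dim_\K$, and $M=\K[S]$ for a monoid $S$. The subspace $F=\K1$ shows that $\ent_L(M)\geq1$. On the other hand, if infinitely many elements of $S$ agree on a finite-dimensional subspace $F$ of some $S$-module, then $F$ has entropy $0$. In each of the following cases this gives $\ent_L(N)=\ent_L(M/N)=0$, so AT fails.
\begin{enumerate}[\rm (a)]
\item Let $S=(\N,\max)$, which is commutative, and let $N$ be the augmentation ideal. Each finite-dimensional subspace of $N$ is killed by all large $s$, and $S$ acts trivially on $M/N$. The same values are obtained with limits along the F\o lner sets $\{0,\dots,n\}$.
\item Let $S=\{1\}\sqcup(\N\times\N_{\geq1})$ with $(i,n)(j,m)=(j,n+m)$, a left cancellative monoid. Let $N$ be spanned by the differences $(j,m)-(j',m)$. The elements $(i,1)$, $i\in\N$, all act in the same way on $N$, and also on $M/N$.
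\item Take the same set and the same $N$, with $(i,n)(j,m)=(i,n+m)$. This monoid is right cancellative. The elements $(i,1)$ kill $N$, and they all act in the same way on $M/N$.
\end{enumerate}
\end{example}

\section{Modules that are not locally $L$-finite}

Here we study how much of AT survives without local finiteness, first for a general $L$ and then for $L=\log|\cdot|$ on Abelian groups.

\subsection{General length functions}
For an endomorphism $\phi$ of $M$, the natural substitute for $\ent_L$ is the \emph{intrinsic entropy}
$$\widetilde\ent_L(M)=\sup_E\lim_{n\to\infty}\frac{L(T_nE/E)}{n}\,,\qquad T_nE=E+\phi E+\dots+\phi^{n-1}E\,,$$
where $E$ ranges over the \emph{inert} submodules, those with $L(T_2E/E)<\infty$. It is additive on all modules over $\Z$ \cite{DGSV} and over archimedean non-discrete valuation domains \cite{SV2}. This does not extend to arbitrary rings.

\begin{example}\label{ex_intrinsic}
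Let $\K$ be a field, $R=\K[a_0,a_1,\dots]/(a_ia_j:i,j\in\N)$ and $L=\dim_\K$, which is the composition length. Let $M=\K[X]\oplus\K[X]$ with $(p,q)a_i=(0,X^ip)$, let $\phi$ be multiplication by $X$, and let $N=0\oplus\K[X]$. Both $N$ and $M/N$ are isomorphic to $B(\K)=\K[X]$.

If $E\leq\K[X]$ is inert, then $XE\leq E+\K[X]_{<d}$ for some $d$, whence $T_nE\leq E+\K[X]_{<d+n}$. Together with the case $E=\K$, this shows that $\widetilde\ent_L(\K[X])=1=\ent_L(\K[X])$.

An $R$-submodule $E$ of $M$ not contained in $N$ contains $0\oplus p\K[X]$ for some $p\neq0$. Hence $L(E)=\infty$, and $L(T_nE/E)\leq\deg p+L(T_n\bar E/\bar E)$, where $\bar E$ is the image of $E$ in $M/N$. Therefore both $\ent_L$ and $\widetilde\ent_L$ take the value $1$ on each of $N$, $M$ and $M/N$.
\end{example}

Still, Theorem \ref{AT}(2) holds for all modules, so additivity can be restored by means of series, in the manner of V\'amos \cite{Va}. For an $S$-module $M$ let
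$$\widehat\ent_L(M)=\sup\sum_{i=1}^n\ent_L(M_i/M_{i-1})\,,$$
the supremum being over the series $0=M_0\leq\dots\leq M_n=M$ of $S$-submodules.

\begin{proposition}\label{extension}
$\widehat\ent_L$ is the smallest length function on the class of all $S$-modules that dominates $\ent_L$. It coincides with $\ent_L$ on $\lFin_L[S]$.
\end{proposition}
\begin{proof}
Let $N$ be an $S$-submodule of $M$. Concatenating series gives $\widehat\ent_L(M)\geq\widehat\ent_L(N)+\widehat\ent_L(M/N)$. Conversely, $M_i/M_{i-1}$ is an extension of $(M_i+N)/(M_{i-1}+N)$ by $(M_i\cap N)/(M_{i-1}\cap N)$, and Theorem \ref{AT}(2) gives the opposite inequality.

If $M$ is a directed union of $S$-submodules $M^j$, then $M_i/M_{i-1}$ is the directed union of copies of the modules $(M_i\cap M^j)/(M_{i-1}\cap M^j)$. So upper continuity follows from Proposition \ref{upper}. Minimality is clear, and the last assertion follows from Theorem \ref{AT}(3).
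\end{proof}

\subsection{Peters' entropy}
Let $R=\Z$ and let $M$ be an $S$-module. For a non-empty finite subset $A\subseteq M$, let $T_\Phi A$ be the sumset $\sum_{s\in\Phi}sA$, and put
$$h_\alg(M)=\sup_A\inf_{\Phi\in\Pf(S)}\frac{\log|T_\Phi A|}{|\Phi|}\,.$$
If $M$ is torsion, this is $\ent_L(M)$ for $L=\log|\cdot|$. The function $\Phi\mapsto\log|T_\Phi A|$ need not be submodular, so we replace sets by measures. Let $\D(M)$ be the monoid of finitely supported probability measures on $M$ under convolution, and let $\|\mu\|$ be the Shannon entropy $\Sh(\mu)$. The submodularity of $\D(M)$ goes back to Kaimanovich and Vershik \cite{KV}, and part (2) below is an analogue of a property of the bivariant functions in \cite{BL}.

\begin{lemma}\label{shannon}
The following statements hold:
\begin{enumerate}[\rm (1)]
\item $\D(M)$ is submodular, and group homomorphisms induce contractions;
\item if $N\leq M$ and $\bar\mu\in\D(M/N)$ is the image of $\mu\in\D(M)$, then $\|\mu\|_{\D(N)}=\|\bar\mu\|$;
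\item $h_\alg(M)=h(\D(M))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\xi$ and $\eta$ are independent with laws $\mu$ and $\nu$, then $\|\mu\|_\nu=\Sh(\xi+\eta)-\Sh(\eta)$ is the mutual information $\MI(\xi;\xi+\eta)\geq0$. By the data processing inequality, it does not increase if an independent variable is added to $\xi+\eta$, or if a homomorphism is applied to both arguments.

\smallskip\noindent
(2) The projection onto $M/N$ is a contraction, so $\|\bar\mu\|\leq\|\mu\|_\nu$ for all $\nu\in\D(N)$. Conversely, let $\varepsilon>0$, let $A$ be the support of $\mu$, and put $A'=(A-A)\cap N$. Abelian groups are amenable, so there is a non-empty finite $E\subseteq N$ with $|A'+E|\leq e^\varepsilon|E|$. Let $\xi$ have law $\mu$, and let $\eta$ be independent of $\xi$ and uniform on $E$. The image $\bar\xi$ of $\xi$ in $M/N$ is a function of $\xi+\eta$. Given $\bar\xi$, the variable $\xi+\eta$ lies in a translate of $A'+E$. Hence
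$$\Sh(\xi+\eta)\leq\Sh(\bar\xi)+\log|A'+E|\leq\|\bar\mu\|+\Sh(\eta)+\varepsilon\,.$$

\smallskip\noindent
(3) If $\mu$ has support $A$, then $\|T_\Phi\mu\|\leq\log|T_\Phi A|$, which gives the inequality $\geq$. Conversely, given $A$ and $\varepsilon>0$, take a non-empty finite $E\subseteq M$ with $|A+E|\leq e^\varepsilon|E|$, and let $\mu$ be uniform on $E$. For $\Phi\in\Pf(S)$ consider the homomorphism
$$\sigma:M^\Phi\to M\,,\qquad (m_s)_{s\in\Phi}\mapsto\sum_{s\in\Phi}sm_s\,.$$
Choose a measure $\rho$ on $A^\Phi$ such that $\sigma\rho$ is uniform on $T_\Phi A$, and let $\nu$ be uniform on $E^\Phi$. Then $\sigma\nu=T_\Phi\mu$ and $\|\rho\|_\nu\leq|\Phi|(\log|A+E|-\log|E|)\leq\varepsilon|\Phi|$. As $\sigma$ is a contraction,
$$\log|T_\Phi A|=\|\sigma\rho\|\leq\|\sigma\nu\|+\|\sigma\rho\|_{\sigma\nu}\leq\|T_\Phi\mu\|+\varepsilon|\Phi|\,.$$
Since $\mu$ does not depend on $\Phi$, we get $h_\alg(M)\leq h(\D(M))$.
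\end{proof}

Suppose that $S$ is right amenable. The two estimates in the proof of (3), together with Proposition \ref{folner}, show that $h_\alg(M)$ does not change if the infimum is replaced by the limit along a right F\o lner net. So $h_\alg$ is then the entropy of \cite{DFG,DGV}.

\begin{theorem}\label{AT_Peters}
Let a cancellative monoid $S$ act by endomorphisms on an Abelian group $M$, and let $N$ be an invariant subgroup. Then $h_\alg(M)=h_\alg(N)+h_\alg(M/N)$.
\end{theorem}
\begin{proof}
The map $\D(M)\to\D(M/N)$ is surjective, so $h(\D(M)\,|\,\D(N))=h(\D(M/N))$ by Lemma \ref{shannon}(2). Now apply Theorem \ref{AT_abstract} and Lemma \ref{shannon}(3).
\end{proof}

\section{The Uniqueness Theorem for $\ent_L$}

Call an additive invariant $\lambda$ of $\lFin_L[S]$ \emph{normalized} if $\lambda(B(F))=L(F)$ for all $F\in\Fin(L)$. By Theorem \ref{AT} and Proposition \ref{values}, $\ent_L$ is a normalized length function when $S$ is right amenable. We show that for other $S$ there is no normalized invariant, unless $L$ takes only the values $0$ and $\infty$. Then we turn to uniqueness.

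The next proposition is due to Bartholdi \cite{Ba} for groups and vector spaces. We follow his proof, replacing generic matrices by Vandermonde matrices over cyclotomic integers so that it applies to any module.

\begin{proposition}\label{bartholdi}
If $S$ is not right amenable, there are integers $d>d'\geq1$ such that $B(F)^d$ embeds in $B(F)^{d'}$ for every $F\in\Mod(R)$. Hence $\lambda(B(F))\in\{0,\infty\}$ for every additive invariant $\lambda$ of $\lFin_L[S]$ and every $F\in\Fin(L)$.
\end{proposition}
\begin{proof}
Write $\gamma_n=1+\frac12+\dots+\frac1n\leq1+\log n$. Replacing the set $A$ of \eqref{expansion} by a large power, we may assume that $|\Phi A|\geq(\gamma_n+1)|\Phi|$ for all $\Phi\in\Pf(S)$, where $n=|A|$. Take a finite family $(I_w)_{w\in W}$ of subsets of $A$ in which each non-empty $I\subseteq A$ occurs exactly
$$(|I|-1)!\,(n-|I|)!=n!\int_0^1p^{|I|-1}(1-p)^{n-|I|}\,dp$$
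times. By the binomial theorem, $|W|=n!\int_0^1(1-(1-p)^n)p^{-1}\,dp=n!\,\gamma_n$ and, for $a\in D\subseteq A$,
\begin{equation}\label{count}
|\{w\in W:I_w\cap D=\{a\}\}|=n!\int_0^1(1-p)^{|D|-1}\,dp=\frac{n!}{|D|}\,.
\end{equation}

Let $m=|W|+1$, let $q\geq n|W|$ be a prime, and let $\zeta$ be a primitive $q$-th root of unity. The differences of the $q$ elements $1+\zeta+\dots+\zeta^{j-1}$, $1\leq j\leq q$, are units of $\Z[\zeta]$. Assign distinct elements $z_{a,w}$ of this list to the pairs $(a,w)\in A\times W$. Put $E=\Z[\zeta]\otimes F\cong F^{q-1}$ and
$$f_{a,w}:E^m\to E\,,\qquad(e_0,\dots,e_{m-1})\mapsto\sum_kz_{a,w}^k\,e_k\,.$$
Any $m$ of these maps have zero common kernel, because their Vandermonde matrix is invertible over $\Z[\zeta]$. Define a homomorphism of $S$-modules
$$\theta:B(E^m)\to B(E)^W\,,\qquad\theta(s\otimes v)_w=\sum_{a\in I_w}sa\otimes f_{a,w}(v)\,.$$
It suffices to show that $\theta$ is injective.

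Suppose that $u=\sum_{s\in\Phi}s\otimes v_s\in\Ker(\theta)$, with $\Phi\in\Pf(S)$ and all $v_s\neq0$. For $g\in\Phi A$ let $D_g=\{a\in A:g\in\Phi a\}$. For each $a\in D_g$ there is exactly one $s\in\Phi$ with $sa=g$, so
$$\sum_{s\in\Phi}\sum_{a\in A}\frac1{|D_{sa}|}=|\Phi A|\geq(\gamma_n+1)|\Phi|\,.$$
Thus some $s\in\Phi$ satisfies $\sum_a1/|D_{sa}|\geq\gamma_n+1$. By \eqref{count}, at least $n!(\gamma_n+1)\geq m$ pairs $(a,w)$ satisfy $I_w\cap D_{sa}=\{a\}$. For each of them, $f_{a,w}(v_s)$ is the coefficient of $sa$ in $\theta(u)_w=0$. Hence $v_s=0$, a contradiction.
\end{proof}

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. The following lemma is proved by induction on supports, in the spirit of Higman \cite{Hi}.

\begin{lemma}\label{support}
Let $G$ be a locally indicable group and $\lambda$ a normalized additive invariant of $\lFin_L[G]$. If $F\in\Fin(L)$, $\Phi\in\Pf(G)$ and $A$ is an $R$-submodule of $F[\Phi]\leq B(F)$, then $L(A)\leq|\Phi|\,\lambda(GA)$.
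\end{lemma}
\begin{proof}
We use induction on $|\Phi|$. Translating $A$ and $\Phi$ on the left, we may assume that $1\in\Phi$. If $\Phi=\{1\}$, then $GA\cong B(A)$ and equality holds. Otherwise, let $H=\langle\Phi\rangle$, choose an epimorphism $\chi:H\to\Z$ with kernel $U$, and fix $t\in H$ with $\chi(t)=1$. The map $\chi$ is not constant on $\Phi$. After a translation by a power of $t$ we may assume that $\chi(\Phi)\subseteq\N$.

Grade $F[H]$ by $\chi$ and put $K=HA$. For $n\geq0$ let $K_n$ consist of the elements of $K$ supported in degrees $0,\dots,n$, and let $K_{-1}=0$. Let $J_n$ be the set of the components of degree $n$ of the elements of $K_n$. These are $U$-modules, and $J_n\cong K_n/K_{n-1}$.

Denote by $P^H$ and $P^G$ the modules induced from a $U$-module $P$ to $H$ and to $G$. Induction is exact and preserves local finiteness. As $J_n$ is supported in a single coset of $U$, we have $J_n^G\cong GJ_n\leq B(F)$. Hence all the $\lambda(K_n^G)$ are finite, and
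\begin{equation}\label{increment}
\lambda(GJ_n)=\lambda(K_n^G)-\lambda(K_{n-1}^G)\,.
\end{equation}

Consider the homomorphisms of $H$-modules
$$K_{n-1}^H\overset{\partial}{\longrightarrow}K_n^H\overset{\pi}{\longrightarrow}K\,,\qquad\partial(g\otimes k)=gt^{-1}\otimes tk-g\otimes k\,,\qquad\pi(g\otimes k)=gk\,,$$
where $\partial$ is well defined because $t$ normalizes $U$. Clearly $\pi\partial=0$. Conversely, let $u=\sum_{i=a}^bt^i\otimes k_i\in\Ker(\pi)$. If $a=b$, then $u=0$. If $a<b$, the vanishing of $\pi(u)$ in degree $b+n$ gives $k_b\in K_{n-1}$, and $u+\partial(t^b\otimes k_b)$ is an element of $\Ker(\pi)$ with a shorter range of indices. So the sequence is exact at $K_n^H$.

Inducing from $H$ to $G$ we obtain an exact sequence $K_{n-1}^G\to K_n^G\to GA$. By \eqref{increment}, $\lambda(GJ_n)\leq\lambda(GA)$.

Finally, let $\Phi_n=\Phi\cap\chi^{-1}(n)$, and let $A_n$ be the set of the components of degree $n$ of the elements of $A\cap K_n$. Then $A_n\leq J_n\cap F[\Phi_n]$ and $L(A)=\sum_nL(A_n)$. Since $|\Phi_n|<|\Phi|$, the inductive hypothesis gives $L(A_n)\leq|\Phi_n|\,\lambda(GJ_n)\leq|\Phi_n|\,\lambda(GA)$. Summing over $n$ concludes the proof.
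\end{proof}

If $S$ is right amenable, then $Ss\cap St\neq\emptyset$ for all $s,t\in S$, and $S$ embeds in its group of left fractions $G=S^{-1}S$ (see \cite[Section 1.2]{DGV}). Every finite subset of $G$ is carried into $S$ by left multiplication by a single element of $S$.

\begin{theorem}[Uniqueness Theorem]\label{UT}
Let $R$ and $L$ be arbitrary, and let $S$ be a cancellative right amenable monoid whose group of left fractions $G$ is locally indicable. Then $\ent_L$ is the only normalized length function on $\lFin_L[S]$.
\end{theorem}
\begin{proof}
Let $\lambda$ be a normalized length function. We first claim that $\lambda(M)=0$ if each element of $M\in\lFin_L[S]$ is killed by some element of $S$. Indeed, each $F\in\F(M)$ is then killed by a single $s\in S$, so $SF$ is a quotient of $F[S]/F[Ss]$. As $F[Ss]\cong B(F)$, we get $\lambda(SF)=0$, and the claim follows by upper continuity.

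Let $F\in\Fin(L)$ and let $K$ be an $S$-submodule of $F[S]\leq F[G]$. The claim applies to $GK/K$, so $\lambda(GK)=\lambda(K)$. In particular $\lambda(F[G])=L(F)$, that is, $\lambda$ restricts to a normalized additive invariant of $\lFin_L[G]$. By Lemma \ref{support},
$$L(K\cap F[\Phi])\leq|\Phi|\,\lambda(K)\qquad\text{for all }\Phi\in\Pf(S)\,.$$

Now let $M\in\lFin_L[S]$ and $F\in\F(M)$, and let $K$ be the kernel of the canonical epimorphism $B(F)\to SF$. For all $\Phi\in\Pf(S)$,
$$L(T_\Phi F)=|\Phi|\,L(F)-L(K\cap F[\Phi])\geq|\Phi|\,(L(F)-\lambda(K))=|\Phi|\,\lambda(SF)\,.$$
Thus $\lambda(SF)\leq\ent_L(SF)$. By upper continuity, $\lambda\leq\ent_L$ on all of $\lFin_L[S]$, and in particular $\lambda(K)\leq\ent_L(K)$. But Theorem \ref{AT} and Proposition \ref{values} give
$$\lambda(K)+\lambda(SF)=L(F)=\ent_L(K)+\ent_L(SF)\,.$$
So $\lambda(SF)=\ent_L(SF)$, and $\lambda(M)=\ent_L(M)$ by upper continuity.
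\end{proof}

\begin{remark}
Theorem \ref{UT} applies to $\N^k$, to torsion-free nilpotent groups and, more generally, to all left-orderable amenable groups, which are locally indicable by \cite{Mo}. Some hypothesis on $G$ is necessary: for $S=\Z/2\Z$, $R=\mathbb Q$ and $L=\dim$, the dimension of the subspace of fixed points is a normalized length function different from $\ent_L=\frac12\dim$. We do not know whether uniqueness holds for all torsion-free amenable groups.
\end{remark}

\end{document}
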